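\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}

\newcommand{\SNDP}{\textsc{SNDP}\xspace}
\newcommand{\EC}{\textsc{EC-SNDP}\xspace}
\newcommand{\LC}{\textsc{LC-SNDP}\xspace}
\newcommand{\VC}{\textsc{VC-SNDP}\xspace}
\newcommand{\HD}{\textsc{Hypergraph Design}\xspace}
\newcommand{\polyn}{\cdot n^{O(1)}}
\DeclareMathOperator{\vol}{vol}

\title{Survivable Network Design in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Survivable Network Design Problem (SNDP)} asks for a cheapest subgraph of an undirected graph in which each pair $s,t$ of terminals is joined by a prescribed number $d_{s,t}$ of disjoint paths. The paths may be required to be edge-disjoint (\EC), element-disjoint (\LC), or internally vertex-disjoint (\VC). Feldmann, Mukherjee, and van Leeuwen [SOSA 2022] solved the first two variants in $2^{O(\ell\log\ell)}\polyn$ time, where $\ell$ is the number of edges of the solution, and asked whether they are FPT for stronger parameters. We obtain two results.
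\begin{itemize}
\item \EC and \LC have a deterministic $2^{O(\ell)}\polyn$ time algorithm for arbitrary demands and costs. This dependence on $\ell$ is optimal under the Exponential Time Hypothesis.
\item Both problems are W[1]-hard for the number $k$ of terminals, even with a single source and unit costs. All three variants are W[1]-hard for $k$ plus the treewidth. This answers two questions of Feldmann et al.
\end{itemize}
The algorithm rests on an extension of the removable-path theorem of Okamura and Mader to local connectivity in hypergraphs.
\end{abstract}

\section{Introduction}

A basic task in network design is to buy a cheap set of links that keeps given sites connected even when some links or nodes fail. Without failures this is the \textsc{Steiner Tree} problem, and with failures it becomes the \textsc{Survivable Network Design Problem (SNDP)}. An instance consists of an undirected $n$-vertex graph $G$ with non-negative edge costs, a set $R$ of $k$ \emph{terminals}, and an integer \emph{demand} $d_{s,t}\geq 0$ for each pair of terminals. The other vertices are \emph{Steiner vertices}. A solution is a subgraph containing $d_{s,t}$ disjoint $s$--$t$ paths for each pair, and we look for one of minimum cost. In \EC the paths of a pair share no edges. In \LC they share neither edges nor Steiner vertices, and in \VC they share nothing but their ends. The first two variants have polynomial-time $2$-approximations, due to Jain~\cite{Jain} and to Fleischer, Jain, and Williamson~\cite{FJW}.

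We study exact algorithms in the framework of parameterized complexity~\cite{book}. The classical result here is the $3^k\polyn$ time algorithm of Dreyfus and Wagner~\cite{DW} for \textsc{Steiner Tree}. General demands were considered by Feldmann, Mukherjee, and van Leeuwen~\cite{FML}, whose main parameter is the number $\ell$ of edges of the solution. They proved that \VC is W[1]-hard for $\ell$, while \EC and \LC can be solved in $2^{O(\ell\log\ell)}\polyn$ time.\footnote{The closing section of~\cite{FML} quotes this runtime as $2^{O(\ell)}\polyn$. The bound stated in their theorem, and proved there, is $2^{O(\ell\log\ell)}\polyn$.} To our knowledge this is still the best bound. Single-exponential algorithms are known for special demands. Most notably, Agrawal, Misra, Panolan, and Saurabh~\cite{AMPS} find a cheapest $d$-edge-connected \emph{spanning} subgraph in $2^{O(dn)}$ time. Their approach uses matroids that describe uniform connectivity among all vertices, and it covers neither Steiner vertices nor unequal demands. Our main result needs no assumption on the instance.

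\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is a deterministic algorithm that solves \EC and \LC, for arbitrary demands and non-negative costs, in $2^{O(\ell)}\polyn$ time.
\end{restatable}

More precisely, given $\ell$, the algorithm returns a solution that costs no more than any solution with at most $\ell$ edges, provided that one exists. The bound is optimal up to the constant in the exponent. Indeed, if all vertices are terminals and all demands are $2$, then a solution with $n$ edges is a Hamiltonian cycle, so the Exponential Time Hypothesis (ETH) excludes $2^{o(\ell)}\polyn$ time~\cite{IPZ}. Moreover, a minimal solution to \EC has at most $d_{\max}(n-1)$ edges~\cite{NI}, where $d_{\max}$ is the largest demand. Hence \EC can be solved in $2^{O(d_{\max}n)}$ time, which extends the undirected result of~\cite{AMPS} to all demands.

It is natural to hope that $\ell$ can be replaced by the number of terminals, as it can for \textsc{Steiner Tree}. Feldmann et al.\ ask about this parameter for \EC and \LC. They also ask whether \VC is FPT for $k$ together with the treewidth. Both answers are negative unless FPT${}={}$W[1]. An instance is \emph{single-source} if one terminal belongs to every pair of positive demand.

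\begin{restatable}{theorem}{hardthm}\label{thm:hard}
\EC, \LC, and \VC are \textup{W[1]}-hard parameterized by $k$, even if $G-R$ is a disjoint union of cycles, so that $G$ has treewidth at most $k+2$. Under ETH they have no $f(k)\cdot n^{o(k)}$ time algorithm on such graphs. For \EC and \LC this holds for single-source instances with unit costs.
\end{restatable}

Feldmann et al.\ also ask about the sum of demands as a parameter. We do not settle that case; see Section~\ref{sec:open}.

\subsection{Our techniques.}

We start from the observation of~\cite{FML} that a minimal solution is a union of disjoint trees with terminals as leaves. Only the leaf set of a tree matters for connectivity, so a solution is essentially a hypergraph on $R$. Colour coding~\cite{AYZ} keeps the trees disjoint at single-exponential cost. The difficulty is that there can be $2^{\Theta(\ell\log\ell)}$ candidate hypergraphs. We can afford to guess only a constant number of bits for each incidence between a terminal and a hyperedge.

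Our algorithm eliminates the terminals in rounds, in order of their connectivity $h$ to a root. In an optimum solution, the terminals of one round fall into disjoint sets $Y$, each crossed by exactly $h$ hyperedges. The inside of each possible $Y$ is optimized recursively. The remaining terminals may need paths through $Y$, and we replace these by new hyperedges using splitting-off. However, we can afford to remember neither the partition into the sets $Y$, nor which paths pass through the same set. So the paths have to be chosen independently of each other and of the rest of $Y$.

Our main structural lemma makes this possible. It says that a path through $Y$ can be chosen so that its removal lowers every local connectivity by at most two. The rest of $Y$ then asks very little of the path: certain terminals must lie on it, and certain pairs of them must lie in \emph{different} hyperedges. That two hyperedges are different can be certified by a constant number of bits on average, whereas naming them takes logarithmically many. We guess these certificates. The algorithm may then combine the inside of one set with paths meant for other sets, and we prove that every such combination is feasible. Finally, we root at a centroid of the Gomory--Hu tree, so that the recursive instances shrink geometrically and all guesses together take $O(\ell)$ bits.

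Section~\ref{sec:structure} contains the structural lemmas and Section~\ref{sec:alg} the algorithm. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}. There the two perfect matchings of an even cycle encode a sign, and two crossing cuts enforce a linear equation on the signs.

\subsection{Additional related results.}

Splitting-off for hypergraphs was introduced by B\'erczi, Chandrasekaran, Kir\'aly, and Kulkarni~\cite{BCKK}. It is closely related to the reduction lemma of Chekuri and Korula~\cite{CK}, on which~\cite{FML} is based. We need a version in which almost all merged groups have size at most two, and we derive it from a splitting argument of Nutov~\cite{Nutov} and of Bern\'ath and Kir\'aly~\cite{BK}. Okamura~\cite{Okamura} and Mader~\cite{Mader} showed that any two vertices of a $d$-edge-connected graph are joined by a path whose removal leaves it $(d-2)$-edge-connected. Lemma~\ref{lem:path} is a version for local connectivities in hypergraphs with an additional polymatroid term, which lets us apply it repeatedly.

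Bansal, Cheriyan, Grout, and Ibrahimpur~\cite{BCGI} give randomized polynomial-time algorithms for unweighted $2$-connected Steiner subgraphs when $k$ is constant. More recently, Jabal Ameli, Koana, Nederlof, and Wang~\cite{JKNW} found a smallest $2$-edge-connected spanning subgraph in $2^n\polyn$ time. For parameterized algorithms that augment the global connectivity of a graph, see Korhonen and Thorup~\cite{KT} and Koana and Kumabe~\cite{KK}.

\section{Structure of feasible hypergraphs}\label{sec:structure}

A \emph{hypergraph} $H$ on $V$ is a multiset of subsets of $V$. Copies of a set count as different hyperedges. The \emph{size} of $H$ is $\sum_{e\in H}|e|$, and $\vol_H(Y)$ is the sum of the degrees of the vertices in $Y$. We write $H[Y]$ for the hyperedges contained in $Y$, and $[h]=\{1,\dots,h\}$. A set $X$ \emph{splits} a set $e$, and $e$ \emph{crosses} $X$, if $e$ has vertices both inside and outside $X$. Let $\delta_H(X)$ be the number of hyperedges crossing $X$. Demands on $V$ define the \emph{requirement function}
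\[
p(X)=\max\{d_{s,t}\mid s\in X,\ t\notin X\},
\]
where $\max\emptyset=0$. We call $H$ \emph{feasible} if $\delta_H\geq p$.

A \emph{polymatroid} is an integer-valued monotone submodular set function that vanishes on $\emptyset$. An example is the function $\chi_A$, where $\chi_A(X)=1$ if $X$ meets $A$, and $\chi_A(X)=0$ otherwise. The two \emph{uncrossings} of sets $X,Z$ are the pairs $(X\cap Z,X\cup Z)$ and $(Z\setminus X,X\setminus Z)$. We use two standard facts (cf.~\cite{Frank}).
\begin{itemize}
\item If $g$ is a cut function $\delta_H$ plus a polymatroid, then $g(X)+g(Z)\geq g(X')+g(Z')$ for both uncrossings $(X',Z')$.
\item The function $p$ is symmetric and \emph{skew-supermodular}, that is, $p(X)+p(Z)\leq p(X')+p(Z')$ for at least one uncrossing. Hence the same holds for $p-\delta_H$.
\end{itemize}

\subsection{Splitting off a vertex.}

Apart from the bound on the class sizes, the following lemma is due to B\'erczi et al.~\cite{BCKK}. The first half of the proof follows~\cite{Nutov,BK}.

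\begin{lemma}\label{lem:split}
Let $H$ be a feasible hypergraph on $V+y$, where all demands of $y$ are zero. The hyperedges containing $y$ can be partitioned into classes, at most one of which has more than two members, such that replacing each class by its union and deleting $y$ gives a feasible hypergraph on $V$.
\end{lemma}

\begin{proof}
In each hyperedge $e\ni y$, replace $y$ by a new vertex $w_e$ without demands, and add the edge $w_ey$. This preserves feasibility. Let $V^+$ be the set of all vertices other than $y$. At any stage, let $S$ be the set of neighbours of $y$, let $H^-$ consist of the hyperedges avoiding $y$, and put $q=p-\delta_{H^-}$ on $V^+$. Feasibility means that $m(X):=|S\cap X|\geq q(X)$ for all $X\subseteq V^+$.

Suppose that $K=\max q\geq 2$. Choose inclusion-minimal maximizers $W$ and $W'\subseteq V^+\setminus W$ of $q$, and vertices $u\in S\cap W$ and $v\in S\cap W'$. We claim that $q(X)\leq m(X)-2$ whenever $u,v\in X$, so that the edges $uy$ and $vy$ can be replaced by $uv$. If $q(X)+K\leq q(X\setminus W)+q(W\setminus X)$, the claim holds because the two terms are at most $m(X)-1$ and $K-1$. Otherwise
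\[
q(X)\leq m(X\cap W)+q(X\cup W)-K.
\]
As $v\in X\setminus W$, we are done if $q(X\cup W)<K$. As $m(W')\geq2$, we are also done if $W'\subseteq X$. In the remaining case $V^+\setminus(X\cup W)$ is a maximizer that splits $W'$. Uncrossing it with $W'$ gives a maximizer properly contained in $W'$, which is impossible.

Repeat this step until $\max q\leq1$. Then replace the remaining edges at $y$ by the single hyperedge $S$, and delete $y$. By symmetry of $q$, the set $S$ crosses every $X$ with $q(X)=1$, so the result is feasible.

Each vertex $w=w_e$ now lies in exactly two hyperedges $a$ and $b$. We remove these vertices one at a time. Let $V'$ be the set of current vertices other than $w$, and let $q$ be $p$ minus the cut function of the hyperedges other than $a,b$. Then $q\leq m:=\chi_a+\chi_b$ on the subsets of $V'$. If $\max q\leq 1$, we may replace $a,b$ by $(a\cup b)-w$ as before. Otherwise $q(W)=2$ for some $W$. Uncrossing any $X$ with $W$ gives $q(X)+2\leq m(X)+m(V'\setminus X)$. So at least $q(X)$ of the sets $a-w$ and $b-w$ cross $X$, and we may simply delete $w$.

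In the end, original hyperedges have been merged only along an edge $uv$ or along $S$. This gives the partition.
\end{proof}

\subsection{Removable paths.}

For sets $A$ and $B$, an \emph{$A$--$B$ path} is a possibly empty sequence $P=(e_1,\dots,e_m)$ of different hyperedges such that consecutive sets in $A,e_1,\dots,e_m,B$ intersect. These $m+2$ sets are the \emph{members} of the path. By omitting hyperedges, every path can be made \emph{induced}, which means that only consecutive members intersect.

In the next lemma, the vertex $x$ stands for everything outside $Y$. The polymatroid $\rho$ accounts for connections to $x$ that the path may not use.

\begin{lemma}[Removable path lemma]\label{lem:path}
Let $H$ be a hypergraph and $\rho$ a polymatroid on $Y$, and let $A,B\subseteq Y$ be joined by a path of $H$. Let $p$ be the requirement function of demands on $Y+x$, and suppose that
\[
f:=\delta_H+\rho+\chi_A+\chi_B\geq p
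\]
on the subsets of $Y$. Then there is an $A$--$B$ path $P$ with $\delta_{H-P}+\rho\geq p-2$ on the subsets of $Y$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$ and, subject to this, on the size of $H+A+B$. We discard hyperedges with fewer than two vertices. For distinct $s,t\in Y+x$, let the \emph{connectivity} $\lambda(s,t)$ be the minimum of $f(X)$ over the sets $X\subseteq Y$ containing exactly one of $s,t$. We may assume that the demands equal the connectivities, and we always apply the induction hypothesis in this form. For a path $P$ we write $g=\delta_{H-P}+\rho$. Making $P$ induced can only increase $g$. A non-empty set $X\subseteq Y$ is \emph{tight} if $f(X)=p(X)$, and \emph{trivial} if $|X|=1$ or $X=Y$.

\medskip\noindent
\emph{Case 1: there is a non-trivial tight set $Z$.}
Then $f(Z)=\lambda(z,z')$ for some $z\in Z$ and $z'\notin Z$. Contracting $Z$ to one vertex lowers no connectivity. So induction gives an induced path $P_1$ of the contracted hypergraph with $\delta_{H-P_1}+\rho\geq p-2$ on all sets that do not split $Z$. No hyperedge of $P_1$ is contained in $Z$. Let $j\leq2$ be the number of members of $P_1$ that meet $Z$.

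If $j\leq 1$, then $P=P_1$ is a path of $H$. If $j=2$, let $A'$ and $B'$ be the intersections of these two consecutive members with $Z$. On the subsets of $Z$ we have
\[
f=\delta_{H[Z]}+\rho'+\chi_{A'}+\chi_{B'},
\]
where $\rho'$ is $\rho$ plus the sum of $\chi_e$ over the hyperedges $e\in H-P_1$ crossing $Z$. The component $K$ of $H[Z]$ containing $z$ satisfies $f(K)\geq\lambda(z,z')=f(Z)$. Since $\rho'$ is monotone, $K$ meets both $A'$ and $B'$. So we can apply induction on $Z$, and we obtain $P$ by inserting the resulting $A'$--$B'$ path into $P_1$.

For either value of $j$ we have $g\geq p-j$ on the subsets of $Z$, and $g\geq p-2$ on the sets not splitting $Z$. Moreover $g(Z)=p(Z)-j$. Given any $X\subseteq Y$, take an uncrossing $(X',Z')$ with $p(X')+p(Z')\geq p(X)+p(Z)$. Here $X'\subseteq Z$, and $Z'$ does not split $Z$. Hence
\[
g(X)\geq g(X')+g(Z')-g(Z)\geq (p(X')-j)+(p(Z')-2)-(p(Z)-j)\geq p(X)-2.
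\]

\noindent
\emph{Case 2: $f\geq p+1$ on all non-trivial sets.}
Write $f(u)=f(\{u\})$ for $u\in Y$, and $f(x)=f(Y)$. A set attaining a connectivity is tight and thus trivial, so
\begin{equation}\label{eq:min}
\lambda(s,t)=\min\{f(s),f(t)\}\qquad\text{for all distinct }s,t\in Y+x.
\end{equation}
If $A$ meets $B$, the empty path works. Otherwise, if some hyperedge $e$ meets both, then $P=(e)$ works, since $f-g\leq 3$ with equality only on non-trivial sets. So assume that neither happens. Then $|Y|\geq3$. Let $v\in Y$ minimize $f(v)$.

\medskip\noindent
\emph{Case 2a: $v\notin A\cup B$, $f(x)<f(v)$, and $\rho(Y-v)<\rho(\{v\})$.}
We claim that $H[Y-v]$ has an $A$--$B$ path. If not, the union $K$ of its components meeting $A$ misses $B$. Every hyperedge crossing $K$ contains $v$, so
\[
f(K)=\delta_H(K)+\rho(K)+1\leq\delta_H(\{v\})+\rho(\{v\})=f(v)\leq p(K).
\]
Equality holds throughout. Thus $K$ is tight, hence a singleton, hence equal to $A$, and it meets every hyperedge containing $v$. By symmetry $B$ also meets all of these. There is at least one such hyperedge, as $H$ has an $A$--$B$ path. It meets both $A$ and $B$, a contradiction.

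Now apply induction to $H[Y-v]$ and the polymatroid $\rho+\sum_{e\ni v}\chi_e$. This gives a path with $g\geq p-2$ on the subsets of $Y-v$. If $v\in X\subsetneq Y$, then $\rho(X)\geq\rho(\{v\})>\rho(Y\setminus X)$, and so $g(X)\geq g(Y\setminus X)\geq p(Y\setminus X)-2$. Here $p(Y\setminus X)=p(X)$ by~\eqref{eq:min}, because $x$ has the smallest $f$-value. Finally, $g(Y)=f(Y)-2$.

\medskip\noindent
\emph{Case 2b: otherwise.}
We simplify the instance by the first applicable operation below.
\begin{enumerate}[(a)]
\item Suppose $v\in A$; the case $v\in B$ is symmetric. If a hyperedge $e$ has $e\cap A=\{v\}$, delete $e$ and replace $A$ by $A\cup e$. If there is no such $e$, delete $v$ from $A$.
\item If two hyperedges intersect exactly in $v$, replace them by their union.
\item If a hyperedge $e\ni v$ has at least three vertices, delete $v$ from $e$.
\item Otherwise the hyperedges at $v$ are $m\geq0$ copies of an edge $\{v,w\}$. Delete them and $v$, and replace $\rho$ by $\rho'(X)=\min\{\rho(X)+m\chi_{\{w\}}(X),\,\rho(X+v)\}$.
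\end{enumerate}
An $A$--$B$ path still exists. For (c) this is because any two hyperedges at $v$ share a second vertex. Operations (a)--(c) lower $f$ by at most one, and they do not change it on trivial sets other than $\{v\}$. In (d), the function $\rho'$ is monotone. It is also submodular, as it arises from $\rho+m\delta_{\{vw\}}$ by minimizing over the side of $v$. The new value of $f$ at $X$ is $\min\{f(X),f(X+v)\}$, and likewise for $g$. So no operation lowers the connectivity of a pair avoiding $v$.

Apply induction, undo the operation, and make the resulting path $P$ of $H$ induced. Then $g(X)\geq\lambda(s,t)-2$ whenever $X$ separates a pair $s,t$ avoiding $v$. By~\eqref{eq:min} and the choice of $v$, such a pair attains $p(X)$ for every non-empty $X$, with two possible exceptions: $X=\{v\}$, and $X=Y-v$ when $f(x)<f(v)$.

At most two members of $P$ contain $v$, so $g(\{v\})\geq f(v)-2$. For the second exception, $Y-v$ is non-trivial and $p(Y-v)=f(v)$. If $v\in A\cup B$, then at most one hyperedge of $P$ contains $v$, so $g(Y-v)\geq f(Y-v)-3\geq p(Y-v)-2$. If $v\notin A\cup B$, then $\rho(Y-v)\geq\rho(\{v\})$, as we are not in Case~2a. Hence $g(Y-v)\geq g(\{v\})\geq f(v)-2$.
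\end{proof}

Next we remove several paths, and record concisely what the remaining hyperedges need from them. A \emph{couple} of a path consists of two incidences $(u,e)$ and $(u',e')$, where $e\ni u$ and $e'\ni u'$ are different members of the path. We allow $u=u'$. The \emph{value} of the couple on $X$ is $\chi_{\{u\}}(X)+\chi_{\{u'\}}(X)$.

\begin{lemma}\label{lem:couples}
Let $I$ be a hypergraph on $Y$ and let $A_1,\dots,A_h\subseteq Y$ be non-empty. Consider demands on $Y+x$ with $d_{s,x}=h$ for all $s\in Y$, such that $\delta_I+\sum_i\chi_{A_i}\geq p$ on the subsets of $Y$. Let $\Pi$ be a set of disjoint pairs in $[h]$. Then for each $\pi=\{i,i'\}\in\Pi$ there is an $A_i$--$A_{i'}$ path $P_\pi$ in $I$ and a list of at most $2|Y|$ couples of $P_\pi$ with the following properties. The paths share no hyperedge, and $Q=I-\bigcup_\pi P_\pi$ satisfies
\begin{equation}\label{eq:couples}
\delta_Q(X)+\sum_{i\text{ unpaired}}\chi_{A_i}(X)+\sum_{\pi\in\Pi}\gamma_\pi(X)\geq p(X)\qquad\text{for all }X\subseteq Y,
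\end{equation}
where $\gamma_\pi(X)$ is the largest value on $X$ of a couple listed for $\pi$.
\end{lemma}

\begin{proof}
We first obtain~\eqref{eq:couples} with $\gamma_\pi$ replaced by the polymatroid
\[
\rho_\pi(X)=\min\{2,\ \text{number of members of $P_\pi$ meeting }X\}.
\]
Treat the pairs one at a time. At each stage we have a function $f\geq p$ with $f(Y)=h$. It is the sum of the cut function of the unused hyperedges, the terms $\rho_\pi$ of the treated pairs, and the remaining terms $\chi_{A_i}$. A component $K$ of the unused hyperedges has $f(K)\geq p(K)\geq h$, so it meets every remaining $A_i$. Hence Lemma~\ref{lem:path} applies to the next pair $\pi=\{i,i'\}$, with all other polymatroid terms collected in $\rho$. Removing $P_\pi$, $\chi_{A_i}$, and $\chi_{A_{i'}}$ leaves a function $g\geq p-2$. Also, $f(X)-g(X)$ is at most the number of members meeting $X$. Together these give $g+\rho_\pi\geq p$, as required.

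Now take a maximum spanning tree of the complete graph on $Y+x$, weighted by the demands. For each non-empty $X\subseteq Y$ we have $p(X)=d_{s,t}$ for a tree edge with $s\in X$ and $t\notin X$. There are at most $2|Y|$ such ordered pairs $(s,t)$. Fix one, and let $\mathcal L=\{X\subseteq Y\mid s\in X,\ t\notin X\}$. It suffices to replace each $\rho_\pi$ by the value of a single couple, while keeping the sum at least $d_{s,t}$ on $\mathcal L$. We do this term by term. All functions that occur are submodular, and thus have a unique inclusion-minimal minimizer in $\mathcal L$.

Let $g$ be the current sum without $\rho_\pi$, and let $X_0$ be its minimal minimizer. If $g(X_0)=d_{s,t}-2$, then $X_0$ meets two members of $P_\pi$, and we let $e$ be one of them. Otherwise let $e$ be any member. Let $E$ be the union of the other members. We can replace $\rho_\pi$ by $\chi_e+\chi_E$, because sets with $g=d_{s,t}-2$ contain $X_0$, and sets with $g=d_{s,t}-1$ meet some member. Next, for $S=e$ and then $S=E$, we replace $\chi_S$ by $\chi_{\{u\}}$ for some $u\in S$. If the sum without $\chi_S$ has minimum $d_{s,t}-1$, its minimal minimizer meets $S$, and we choose $u$ in the intersection. Otherwise any $u\in S$ will do. The two chosen vertices define the couple.
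\end{proof}

\section{Tractability in single-exponential time}\label{sec:alg}

We prove Theorem~\ref{thm:main} by way of the following problem, which we call \HD. An instance has terminals $R$, demands $d_{s,t}\geq1$ for all pairs, a set $C$ of \emph{tokens}, and a list of \emph{items}. Each item has a hyperedge $e\subseteq R$, a non-empty set of tokens, and a cost. We identify a set of items with its hypergraph. For $C_0\subseteq C$, a \emph{$C_0$-solution} is a feasible set of items whose token sets partition $C_0$. Among items with the same hyperedge and tokens we keep only a cheapest one, so there are at most $2^{|R|+|C|}$ items.

\begin{proposition}\label{prop:design}
Given an instance of \HD and an integer $M\geq|R|$, one can compute in $2^{O(|C|+M)}$ time, for every $C_0\subseteq C$, either a $C_0$-solution or nothing. Whenever there is a $C_0$-solution $H$ of size at most $M$, the output for $C_0$ is a solution that costs no more than $H$.
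\end{proposition}

Note that the output need not have size at most $M$. We first derive the theorem from this proposition, and devote the rest of the section to proving the latter.

\subsection{Reduction to hypergraphs.}

The \emph{elements} of $G$ are its edges in the case of \EC, and its edges and Steiner vertices in the case of \LC.

\begin{lemma}[{\cite[Section 2.1]{FML}}]\label{lem:trees}
An edge-minimal solution to \EC or \LC is a union of trees that share no elements, whose leaves are terminals and whose internal vertices are Steiner vertices. Each pair $s,t$ is joined by $d_{s,t}$ paths, no two of which use edges of the same tree.
\end{lemma}

\mainthm*

\begin{proof}
Consider a minimal solution with at most $\ell$ edges. It has at most $2\ell$ elements. The leaf sets of the trees in Lemma~\ref{lem:trees} form a feasible hypergraph of size at most $2\ell$. Let $R_0$ be the set of terminals with a positive demand, so $|R_0|\leq2\ell$. Apply Lemma~\ref{lem:split} to the other terminals, and unite subgraphs whenever their hyperedges are merged. We obtain connected subgraphs without common elements, whose intersections with $R_0$ form a feasible hypergraph $H$ of size at most $2\ell$.

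By~\cite{AYZ}, we can list $2^{O(\ell)}\log n$ colourings of the elements with the colours $C=[2\ell]$, one of which is injective on the solution. For each colouring we do the following. For every $e\subseteq R_0$ with $|e|\geq2$ and every non-empty $C'\subseteq C$, compute by~\cite{DW} a cheapest tree that contains $e$ and uses only elements with colours in $C'$. If it exists, it gives an item with hyperedge $e$ and tokens $C'$. For every $R_1\subseteq R_0$ with $p(R_1)=0$, apply Proposition~\ref{prop:design} with $M=2\ell$ to the items inside $R_1$ and the demands $\max\{d_{s,t},1\}$. Finally, use dynamic programming over subsets to find a cheapest combination of the outputs whose sets $R_1$ partition $R_0$ and whose token sets are disjoint.

For the injective colouring, the components of $H$ show that the result costs no more than the solution we started from. Conversely, any result consists of trees without common elements whose hyperedges form a feasible hypergraph. Deleting fewer than $d_{s,t}$ elements affects fewer than $d_{s,t}$ of these trees, and so leaves $s$ and $t$ connected. By Menger's theorem the union of the trees is a solution.
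\end{proof}

\subsection{Eliminating terminals.}\label{sec:round}

Consider an instance of \HD, a root $r\in R$, and an integer $h\geq1$ with $d_{r,v}\geq h$ for all $v\neq r$. A \emph{round} turns this instance into one with fewer terminals. It is specified by
\begin{itemize}
\item a non-empty set $U\subseteq R-r$ of terminals to be eliminated,
\item a \emph{type} $\tau(u)\in\{1,2,\dots\}$ for each $u\in U$, and
\item a multiset of \emph{requests} $(u,j,\mu,\beta)\in U\times[h]\times\{0,1,\dots\}\times\{0,1\}$.
\end{itemize}
Such a request is \emph{located} at $u$ and has type $\tau(u)$, \emph{channel} $(\tau(u),j)$, \emph{palette} $\mu$, and \emph{bit} $\beta$. It is an \emph{anchor request} if $\mu=0$, and a \emph{path request} otherwise. Two requests of the same channel \emph{clash} if exactly one of them is an anchor request, or if they have equal palettes and different bits. Informally, a request asks for a hyperedge at $u$, and clashing requests ask for different hyperedges. For a set $X\subseteq U$ of terminals of one type $\tau$, let
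\[
\gamma_j(X)=\begin{cases}
2&\text{if two clashing requests of channel $(\tau,j)$ are located in $X$,}\\
0&\text{if no request of channel $(\tau,j)$ is located in $X$,}\\
1&\text{otherwise.}
\end{cases}
\]

The new instance has the terminals $R'=R\setminus U$, with their old demands. Its token set is $C\cup N$, where $N$ consists of the vertices of $U$ and the requests. We construct its items in two steps.

\paragraph{Pieces.}
Take any $Y\subseteq U$ with $p(Y)=h$ whose terminals have one type, and any non-empty sets $A_1,\dots,A_h\subseteq Y$. Form the following \emph{subinstance} on $Y+x$. It has the old demands inside $Y$, and $d_{s,x}=h$ for $s\in Y$. Hence its requirement function agrees with $p$ on the subsets of $Y$. Its items are the old items with hyperedges inside $Y$, and $h$ items $A_i+x$ of cost zero, each with a private new token. Solve it recursively with size bound $\lfloor3M/4\rfloor$.

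For each solution returned, each subset $Q$ of its old items, and each non-empty $A\subseteq Y$, we call $(Y,Q,A)$ a \emph{piece} if
\begin{enumerate}[(P1)]
\item $\delta_Q(X)+\sum_{j\in[h]}\gamma_j(X)\geq p(X)$ for all $X\subseteq Y$, and
\item $\delta_{Q+A}(X)\geq\max\{d_{s,t},h\}-h+1$ whenever $X$ separates $s,t\in Y$.
\end{enumerate}
In particular, the hypergraph $Q+A$ is connected on $Y$.

\paragraph{Blocks.}
A \emph{block} consists of a set of old items, a set of tokens from $N$, and a \emph{span} $W\subseteq R$. It also holds the tokens of its items, and its cost is their total cost. Blocks are generated by the following rules, always subject to no token being used twice. An item \emph{serves} a request by taking it as a token, and it can only serve requests located in its hyperedge. In the first three rules, the span is the union of the hyperedges involved.
\begin{enumerate}[(B1)]
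\item A single old item is a block.
\item An \emph{anchor} is an old item that meets $R'$ and serves some anchor requests. Any two of these that have the same type must agree in channel and bit.
\item Fix a channel, and let $A^\beta$ be the set of locations of its anchor requests with bit $\beta$. A \emph{link} of this channel is a non-empty $A^0$--$A^1$ path of old items. Each of them serves a possibly empty set of pairwise non-clashing path requests of this channel.
\item Two blocks with intersecting spans can be united, taking the union of the spans.
\item A piece $(Y,Q,A)$ can be attached to a block whose span contains $A$. This adds the items $Q$ and the tokens $Y$, and it adds $Y$ to the span.
\end{enumerate}
By induction over the rules,
\begin{equation}\label{eq:span}
\text{if $X$ splits the span of a block, then an item of the block crosses $X$.}
\end{equation}
Each block with span $W$ gives a new item with hyperedge $W\cap R'$, and with the tokens and cost of the block.

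Only a cheapest block is needed for each span and token set. Cheapest links are found by dynamic programming over the token set, the span, and the last hyperedge. Rules (B4) and (B5) depend only on spans and token sets and strictly enlarge the latter, so they too can be evaluated by dynamic programming. A solution has at most $|C|$ old items, so all sets $Q$ can be tried. In total, a round makes at most $2^{(h+1)|U|}$ recursive calls and takes $2^{O(|C|+|N|+|R|+h|U|)}$ further time.

\subsection{Correctness of a round.}

We first show that a round is safe, however its types and requests are chosen.

\begin{lemma}\label{lem:sound}
Let $C_0\subseteq C$, and let $H'$ be a $(C_0\cup N)$-solution of the new instance. Then the old items in its blocks form a $C_0$-solution $H$ of the same cost.
\end{lemma}

\begin{proof}
Only feasibility needs a proof. Every token of $N$ is used exactly once. So every request is served, and the sets $Y$ of the pieces in use partition $U$. Let $X\subseteq R-r$, $s\in X$, and $t\notin X$. We show that $\delta_H(X)\geq d_{s,t}$.

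Suppose first that $X$ meets $R'$. By~\eqref{eq:span}, at least $\delta_{H'}(X\cap R')\geq h$ blocks contain an item crossing $X$. If $s,t\in R'$, this number is at least $d_{s,t}$. If the set $Y$ of some piece contains exactly one of $s,t$, then $d_{s,t}\leq p(Y)=h$. The remaining possibility is that $s,t\in Y$ for a piece $(Y,Q,A)$. If $X$ splits $A$, then by~\eqref{eq:span} the block to which this piece was attached already had an item crossing $X$. So by (P2), the block of $H'$ containing the piece has at least $d_{s,t}-h+1$ crossing items. The other blocks contribute at least $h-1$ more.

Now suppose that $X\subseteq U$. Let $(Y,Q,A)$ be the piece with $s\in Y$, and let $\tau$ be its type. Let $F_j$ consist of the anchors serving requests of channel $(\tau,j)$ and the items in links of this channel. The sets $Q,F_1,\dots,F_h$ are disjoint. We claim that
\[
\delta_{F_j}(X)\geq\gamma_j(X\cap Y)\qquad\text{for all }j\in[h].
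\]
By (P1) this gives $\delta_H(X)\geq p(X\cap Y)\geq d_{s,t}$.

An anchor request in $X$ is served by an anchor, which meets $R'$ and thus crosses $X$. A path request in $X$ is served by an item of a link. For $\beta\in\{0,1\}$, walk from this item along the link towards $A^\beta$. Either we find an item crossing $X$, or all items we pass lie inside $X$. In the second case $X$ contains a vertex of $A^\beta$, so an anchor of this channel with bit $\beta$ crosses $X$. Call the crossing item found in this way the \emph{$\beta$-witness} of the request. This proves the claim when $\gamma_j(X\cap Y)\leq1$.

It remains to find two crossing items for two clashing requests in $X$. If both are anchor requests, their bits differ, so they are served by different anchors. If only one is an anchor request, say with bit $\beta$, take its anchor and the $(1-\beta)$-witness of the other. If both are path requests, they are served by different items. Take the $0$-witness of one and the $1$-witness of the other; if the two items are in the same link, the $0$-witness is taken for the earlier one. The two walks then share no item, and anchors with different bits are different. So in each case we have two different items of $F_j$.
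\end{proof}

Conversely, a round can preserve a given solution and still have a short description. Given $U$ and $h$, we encode each type $\tau(u)$ by a prefix code of length $O(1+\log\tau(u))$. For each $(u,j)\in U\times[h]$ we then list the bits and palettes of its requests, with the palettes in unary.

\begin{lemma}\label{lem:complete}
Let $H$ be a $C_0$-solution, and let $\mathcal Y$ be a partition of $U$. Suppose that every $Y\in\mathcal Y$ has $\delta_H(Y)=h$ and $\vol_H(Y)\leq M/2$, and that every hyperedge crossing $Y$ meets $R'$. Then there are types and requests, encoded in $O(h|U|)$ bits, for which the new instance has a $(C_0\cup N)$-solution $H'$ such that
\begin{enumerate}[(i)]
\item $H'$ costs no more than $H$,
\item no terminal of $R'$ has larger degree in $H'$ than in $H$, and
\item $\delta_{H'}(X\cap R')\leq\delta_H(X)$ for every $X\subseteq R$ that splits no set of $\mathcal Y$.
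\end{enumerate}
\end{lemma}

\begin{proof}
Call the $h$ hyperedges crossing $Y\in\mathcal Y$ its \emph{outer} hyperedges, and the non-empty hyperedges inside $Y$ its \emph{inner} hyperedges. A hyperedge can be outer for several sets. Note that $h\leq p(Y)\leq\delta_H(Y)=h$.

\medskip\noindent
\emph{Step 1: the hypergraph $H'$.}
For each $Y\in\mathcal Y$ in turn, delete its inner hyperedges, contract $Y$ to a vertex without demands, and apply Lemma~\ref{lem:split}. The hypergraph stays feasible for the remaining terminals. In particular, $Y$ is still crossed by $h$ hyperedges when its turn comes, so no two of its outer hyperedges have been merged before. Thus the lemma partitions the outer hyperedges of $Y$ into classes. Call a largest class the \emph{main class} of $Y$, and the other classes of size two the \emph{pairs} of $Y$.

A \emph{cluster} is a maximal set of outer hyperedges that is connected by the relation of lying in a common class. The final hypergraph $H'$ consists of the hyperedges of $H$ avoiding $U$ and, for each cluster, its union restricted to $R'$. This gives (ii). A cluster is connected once every $Y$ is contracted, which gives (iii).

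Regard all pairs as the edges of a multigraph on the outer hyperedges. While it has a cycle, dissolve one pair on the cycle into two singleton classes. This does not change the clusters, so we may assume that the pairs form a forest. It remains to realize $H'$ by blocks.

\medskip\noindent
\emph{Step 2: the types.}
A \emph{numbering} assigns a value $(j,\beta)\in[h]\times\{0,1\}$ to each outer hyperedge. It \emph{suits} $Y$ if the outer hyperedges of $Y$ get distinct values, and the two in each pair of $Y$ get the same $j$.

Consider the following random numbering. Mark each set of $\mathcal Y$ independently with probability $h^{-2}$, and keep in the forest only the pairs of marked sets. Choose $j$ uniformly for each component, and $\beta$ uniformly for each hyperedge, all independently. Fix $Y$ and condition on its being marked. Take two of its outer hyperedges that do not form a pair of $Y$. If the original forest has a path between them, this path uses a pair of another set, since the pairs of $Y$ are disjoint. So the two end up in one component with probability at most $h^{-2}$. With probability at least $1/2$ this happens for no such two. In that case, the at most $h$ components containing outer hyperedges of $Y$ get distinct values $j$ with probability at least $h!/h^h\geq 3^{-h}$. The bits differ on all pairs of $Y$ with probability at least $2^{-h}$. Altogether the numbering suits $Y$ with probability at least $\varepsilon=6^{-h}/(2h^2)$.

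We can therefore choose numberings $\nu_1,\nu_2,\dots$, each of which suits sets containing at least an $\varepsilon$-fraction of the terminals in sets not suited before. Give the terminals of $Y$ the least type $\tau$ for which $\nu_\tau$ suits $Y$. Then $\sum_{u\in U}\tau(u)\leq|U|/\varepsilon$. By concavity, $\sum_{u\in U}\log\tau(u)\leq|U|\log(1/\varepsilon)=O(h|U|)$.

\medskip\noindent
\emph{Step 3: the inner hyperedges.}
Fix $Y$, and let $A_1,\dots,A_h$ be the intersections of its outer hyperedges with $Y$. The inner items of $Y$ and the items $A_i+x$ form a solution of the corresponding subinstance, of size $\vol_H(Y)+h$. Every terminal has degree at least $h$. So if $|Y|\geq2$, this size is at most $\frac32\vol_H(Y)\leq\frac34M$. If $|Y|=1$, the subinstance has two terminals and is solved regardless of size (see Section~\ref{sec:whole}). In both cases the recursive call returns a solution with the same tokens and no larger cost. Let $I_Y$ be the set of its old items. Apply Lemma~\ref{lem:couples} to $I_Y$ and the pairs of $Y$. We obtain paths, a remainder $Q_Y$, and at most $h|Y|$ couples.

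\medskip\noindent
\emph{Step 4: the requests.}
Let $Y$ have type $\tau$. For each outer hyperedge $e$ of $Y$, with $\nu_\tau(e)=(j,\beta)$, and each $u\in e\cap Y$, create the anchor request $(u,j,0,\beta)$ and let $e$ serve it.

Next consider, over all $Y$, the couples whose two members are both hyperedges of a path, rather than its end sets. They form a loopless multigraph on these hyperedges. Choose bits $\beta_1(e)$ that differ on at least half of its edges, and give those couples palette $1$. Repeat on the remaining edges with bits $\beta_2(e)$ and palette $2$, and so on. All other couples get palette $1$. The sum of all palettes is at most $2h|U|$. Now take a couple with palette $\mu$ that belongs to a pair of $Y$ numbered $j$ by $\nu_\tau$. For each of its incidences $(u,e)$ with a hyperedge of the path, create the path request $(u,j,\mu,\beta_\mu(e))$ and let $e$ serve it. The encoding of all requests takes $O(h|U|)$ bits.

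\medskip\noindent
\emph{Step 5: the blocks.}
Each outer hyperedge is now an anchor. Each non-empty path from Step~3, suitably directed, is a link. For each $Y$, choose an outer hyperedge $e_Y$ in its main class, and put $A=e_Y\cap Y$. We check that $(Y,Q_Y,A)$ is a piece.

The two incidences of a couple correspond to clashing requests. So $\gamma_j\geq\gamma_\pi$ on the subsets of $Y$ if the pair $\pi$ is numbered $j$. Any other number $j$ is used by at most two unpaired outer hyperedges of $Y$, and if there are two then their bits differ. Then $\gamma_j$ is the sum of their terms $\chi_{A_i}$. Hence~\eqref{eq:couples} implies (P1).

Since $e_Y$ is unpaired, \eqref{eq:couples} also gives $\delta_{Q_Y}+\chi_A\geq p-h+1$. Let $X\subseteq Y$ separate $s,t\in Y$. Both $p(X)$ and $p(Y\setminus X)$ are at least $\max\{d_{s,t},h\}$. If $X$ does not split $A$, one of these two sets misses $A$, and we apply the inequality to that set. Otherwise we apply it to $X$. Either way we get (P2).

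Attach this piece to the block of $e_Y$ by (B5). The span of that block then contains $Y$, and so meets every hyperedge in the main class of $Y$. The two hyperedges of a pair either intersect or are joined by their link. So (B4) unites the blocks and links of each cluster into one block, whose span meets $R'$ in the required hyperedge. The items avoiding $U$ are blocks by (B1). Together these blocks use each token of $C_0\cup N$ exactly once, and Step~3 gives~(i).
\end{proof}

\subsection{The algorithm.}\label{sec:whole}

\begin{proof}[Proof of Proposition~\ref{prop:design}]
If $|R|\leq2$, a set of items is feasible exactly when enough of its hyperedges equal $R$. Dynamic programming over the subsets of $C$ then finds a cheapest $C_0$-solution for every $C_0$, regardless of size. A recursive call with $|R|>\max\{2,M\}$ returns nothing, which is correct since every terminal needs positive degree. Otherwise we proceed as follows, and argue by induction on $M$.

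A \emph{plan} consists of a root $r$, a \emph{level} $h(v)\geq1$ for each $v\in R-r$, and a sequence of rounds that eliminates $R-r$. In each round, $h$ is the lowest remaining level and $U$ consists of terminals of level $h$. We encode the levels in unary, each $U$ as a bit vector over the remaining terminals of level $h$, and the types and requests as before. The algorithm tries all plans of at most $cM$ bits, for a suitable constant $c$. For each plan, it raises every demand $d_{r,v}$ to at least $h(v)$, performs the rounds, and solves the final one-terminal instance. It unpacks the solutions that use all new tokens, and keeps the cheapest result for each $C_0$. By Lemma~\ref{lem:sound}, every output is a $C_0$-solution.

Now let $H$ be a $C_0$-solution of size at most $M$. We construct a plan that does at least as well. As $\delta_H$ is symmetric and submodular, it has a Gomory--Hu tree~\cite{GR}. This is a tree on $R$ in which each edge is weighted by the value of $\delta_H$ on either of its sides, and in which the lightest edge between $s$ and $t$ gives a minimum $s$--$t$ cut. Root the tree at a centroid $r$ for the degrees in $H$, so that each subtree below $r$ has volume at most $M/2$. Delete every edge that is strictly lighter than all edges above it; this includes the edges at $r$. We call the resulting components other than $\{r\}$ \emph{parts}. The level of a part $Y$, and of its terminals, is the weight of the deleted edge directly above $Y$. Let $\widehat Y$ be the whole subtree below that edge.

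The level of $v$ equals the value of a minimum $r$--$v$ cut. So $H$ satisfies the raised demands, and the levels sum to at most $M$. Each $\widehat Y$ is the union of $Y$ and some parts of strictly lower level. Every round will eliminate a union of parts. So by Lemma~\ref{lem:complete}(ii) and (iii), the current solution always has the following two properties for every remaining part $Y$: the volume of $Y$ is at most $M/2$, and the cut value of what remains of $\widehat Y$ is at most the level of $Y$. In particular, a part of the lowest remaining level $h$ is crossed by at most $h$ hyperedges, and by feasibility by exactly $h$.

To choose the next round, consider the remaining parts of level $h$. For each such $Y$ and each hyperedge crossing it, pick a vertex of the hyperedge outside $Y$. If this vertex lies in a part $Y'$ of level $h$, draw an arc from $Y$ to $Y'$. All out-degrees are at most $h$, so the underlying graph is $2h$-degenerate and has a proper colouring with $2h+1$ colours. Let $\mathcal Y$ be a colour class with the most terminals, and let $U$ be its union. Every hyperedge crossing a set of $\mathcal Y$ has its picked vertex outside $U$. So Lemma~\ref{lem:complete} provides the round, without increasing the cost.

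This round eliminates at least a $1/(2h+1)$ fraction of the remaining terminals of level $h$. Hence the bit vector of $U$ also has length $O(h|U|)$. Over all rounds, the values $h|U|$ add up to the sum of the levels, so the plan has $O(M)$ bits. The hidden constant is absolute, and it determines $c$.

For the runtime, a plan of $cM$ bits creates $O(M)$ tokens and has $\sum h|U|=O(M)$. So for some constant $a$, the time $T(\kappa,M)$ on instances with $\kappa$ tokens satisfies
\[
T(\kappa,M)\leq 2^{aM}\cdot T(\kappa+aM,\lfloor3M/4\rfloor)+2^{a(\kappa+M)}.
\]
Along any branch of the recursion the size bounds add up to at most $4M$. Hence the recursion tree has $2^{O(M)}$ nodes, and each has at most $|C|+4aM$ tokens. The total time is $2^{O(|C|+M)}$.
\end{proof}

\section{Hardness for the number of terminals}\label{sec:hard}

We reduce from \textsc{Vector Partition}. The input is an integer matrix $A$ with $m$ rows and entries written in unary, and the question is whether $Ay=0$ for some vector $y$ with entries $\pm1$. Hardness results for such systems with few equations are well known (see, e.g.,~\cite{KPW}). We include the short argument for this form.

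\begin{lemma}\label{lem:partition}
\textsc{Vector Partition} is \textup{W[1]}-hard parameterized by $m$. Under ETH it has no $f(m)\cdot L^{o(m)}$ time algorithm, where $L$ is the input length.
\end{lemma}

\begin{proof}
With $y=2z-\mathbf 1$, a system $Bz=b$ in $0/1$ variables becomes $By+(B\mathbf 1-2b)=0$. This is an instance with one extra column, whose sign may be fixed to $+1$ by symmetry. So it suffices to treat $0/1$ systems.

For \textsc{Multicoloured Clique}~\cite{book} with classes $V_1,\dots,V_K$, number the vertices and take a variable for each vertex and each edge. Write equations that select one vertex in each class and one edge between any two classes. For each ordered pair $(i,j)$, add an equation saying that the selected vertex of $V_i$ has the same number as the $V_i$-end of the selected edge between $V_i$ and $V_j$. This uses $O(K^2)$ equations and proves W[1]-hardness.

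Under ETH, \textsc{Positive 1-in-3-SAT} with $q$ clauses has no $2^{o(q)}$ time algorithm, by~\cite{IPZ} and the standard linear-size reduction from \textsc{3-SAT}. Split its equations into $m$ groups of at most $\lceil q/m\rceil$, and add up each group with the coefficients $1,4,4^2,\dots$. No carries occur, so the new system is equivalent. Its length is $2^{O(q/m)}q^{O(1)}$. An $f(m)\cdot L^{o(m)}$ time algorithm, used with a large constant $m$, would thus take $O(2^{\varepsilon q})$ time for any given $\varepsilon>0$.
\end{proof}

\subsection{Construction.}

We may assume that $A$ has no zero row or column. Put $N_i=\sum_j|A_{ij}|$ and $N=\sum_iN_i$. The terminals are $r$, $r'$, and $b_i,c_i$ for $i\in[m]$.

For each column $j$, create a cycle of Steiner vertices that consists of $\sum_i|A_{ij}|$ consecutive \emph{segments} of four vertices. Assign $|A_{ij}|$ of the segments to row $i$. Join the four vertices of such a segment, in order, to the terminals
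\[
r,\ b_i,\ c_i,\ r'\quad\text{if }A_{ij}>0,\qquad\text{and}\qquad r,\ r',\ c_i,\ b_i\quad\text{if }A_{ij}<0.
\]
For \EC and \LC, all edges have cost $1$ and the budget is $6N$. The positive demands are $d_{r,r'}=N$ and $d_{r,b_i}=d_{r,c_i}=N_i$.

For \VC we add two terminals $s$ and $t$. We join $s$ to the first and third vertex of every segment, and $t$ to the second and fourth. We then make the $k=2m+4$ terminals a clique. Cycle edges cost $1$, all other edges cost $0$, and the budget is $2N$. The positive demands are $d_{s,t}=k-1+2N$ and $d_{r,b_i}=d_{b_i,c_i}=k-1+\lceil N_i/2\rceil$.

\subsection{Correctness.}

Each cycle has two perfect matchings. For the cycle of column $j$, let $y_j=1$ stand for the one that stays within the segments, and $y_j=-1$ for the other. A matching edge \emph{connects} the two terminals, other than $s$ and $t$, that are adjacent to its ends. Assign each matching edge to the segment in which it starts, and recall that every segment begins with a neighbour of $r$. Then the two edges of a segment of row $i$ and column $j$ connect
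\[
rb_i\text{ and }c_ir'\quad\text{if }A_{ij}y_j>0,\qquad\text{and}\qquad b_ic_i\text{ and }rr'\quad\text{if }A_{ij}y_j<0.
\]
Let $\alpha_i$ count the segments of row $i$ of the first kind. Then $(Ay)_i=2\alpha_i-N_i$.

\begin{lemma}\label{lem:hardEC}
The instance of \EC or \LC has a solution of cost at most $6N$ if and only if $Ay=0$ for some sign vector $y$.
\end{lemma}

\begin{proof}
If $Ay=0$, take the $4N$ edges at the terminals and the matching given by $y$. The segments of row $i$ provide $N_i/2$ paths for each side of the four-cycle $r,b_i,c_i,r'$, and no two of these paths share an edge or a Steiner vertex. Going around the four-cycle in both directions gives $N_i$ element-disjoint paths from $r$ to each of $b_i$, $c_i$, and $r'$. Summing over $i$ for $r'$, we see that all demands are met.

Conversely, consider an edge-connectivity solution of cost at most $6N$. Each terminal has a demand equal to its degree. So all $4N$ edges at terminals are used, and each lies on a path that continues along a cycle edge. The at most $2N$ cycle edges of the solution therefore cover all $4N$ Steiner vertices, and form a perfect matching. Regard each matching edge and its two adjacent terminal edges as a single edge between terminals. The cut $\{b_i,c_i\}$ then has $2\alpha_i$ edges and must have at least $N_i$. The cut $\{r,b_i\}$ has $N+N_i-2\alpha_i$ edges and must have at least $N$. Hence $2\alpha_i=N_i$ for all $i$.
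\end{proof}

\begin{lemma}\label{lem:hardVC}
The instance of \VC has a solution of cost at most $2N$ if and only if $Ay=0$ for some sign vector $y$.
\end{lemma}

\begin{proof}
We may assume that a solution $H$ contains all edges of cost $0$. For any two terminals the clique supplies $k-1$ disjoint paths, and at most $k-2$ disjoint paths can pass through other terminals. So their connectivity is $k-1$ plus the maximum number of vertex-disjoint paths of $H-R$ between their neighbourhoods. Within the budget, the demand of $s,t$ is thus met exactly when $H-R$ is a perfect matching. The other demands then say that $\alpha_i\geq N_i/2$ and $N_i-\alpha_i\geq N_i/2$ for all $i$.
\end{proof}

Both constructions take polynomial time and have $O(m)$ terminals, and their Steiner vertices induce disjoint cycles. Lemmas~\ref{lem:partition}, \ref{lem:hardEC}, and~\ref{lem:hardVC} therefore prove the following.

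\hardthm*

\section{Open problems}\label{sec:open}

Our results determine the dependence on $\ell$ for \EC and \LC under ETH, and they show hardness for $k$. Several questions remain.

\begin{itemize}
\item Are \EC and \LC FPT for the sum of demands? This part of the question of~\cite{FML} stays open. Our reduction needs large demands, while our algorithm spends one colour on each element of the solution.
\item Can the two problems be solved in polynomial time for every fixed $k$? By Theorem~\ref{thm:hard}, under ETH the exponent could not be $o(k)$.
\item Feldmann et al.\ also solve \VC with $d_{\max}\leq3$ in $2^{O(\ell\log\ell)}\polyn$ time. Is there a single-exponential algorithm? Our elimination of terminals relies on paths being allowed to share them.
\item We have not tried to optimize the base of the exponential in Theorem~\ref{thm:main}, and it is large. How small can it be made?
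\end{itemize}

\end{document}
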